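\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Complexity of splitting polygonal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of elementary (triangle) moves needed to pull apart a split polygonal
link with $n$ edges can be at least of order $n^2/\log n$. So no linear bound, of the kind known
for polygons in the plane, holds in space. Superlinear growth occurs already with three components.
We also show that splitting a rectangular diagram by Dynnikov's monotone method
can take a cubic number of exchange moves.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

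This paper is about polygonal links in $\R^3$ and elementary moves, in which an edge is pushed
across a triangle that meets nothing else. These moves give the classical definition of equivalence
of links, and we ask how many of them may be needed for a link with $n$ edges.
Our test case is the task of bringing the two parts of a split link to opposite sides of a plane.
For polygons in the plane, up to regular homotopy, a linear number of moves always suffices \cite{v}.
In space we know of no earlier lower bound better than linear, either for splitting or for passing
between two isotopic links. The quadratic lower bounds for diagrams do not give one, since
a single elementary move can perform on the order of $n^2$ Reidemeister moves.
We show that the linear bound fails in space, by almost a full factor of $n$.

We start from the method by which Nowik \cite{n} proved a quadratic lower bound for planar and
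spherical curves. Each crossing receives an index, read off from an arc of the curve, and the indices
are added up. The total can be very large, although a move changes it only a little.
With integer indices, this gives a lower bound of order $n^{4/3}$ for links of three components.
To get close to $n^2$ we let the index be a word in a free group, and arrange that many disjoint sublinks
all carry the same word. Each of them must then pay separately for erasing it.
A sum of indices of the same kind gives a cubic lower bound for rectangular diagrams.

Section \ref{state} contains the definitions and results. Three components are treated in
Section \ref{three}, the general lower bound in Section \ref{many}, and rectangular diagrams in
Section \ref{rect}. In Section \ref{con} we discuss related work and say what remains open.

\section{Definitions and statement of results}\label{state}

A \emph{link} is a union of finitely many disjoint, oriented, simple closed polygons in $\R^3$.
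Straight angles are allowed. A component with three vertices is called \emph{triangular}.

Let $ab$ be an edge of a link $L$, let $c$ be a point, and let $\Delta$ be the convex hull of $a,b,c$.
Assume either that $\Delta$ is a nondegenerate triangle with $\Delta\cap L=ab$, or that $c$ is an interior
point of $ab$. Replacing $ab$ by the two edges $ac,cb$, or the reverse operation, is an
\emph{elementary move}, and $\Delta$ is its triangle. Two links are related by elementary moves
if and only if they are ambient isotopic (see \cite[Chapter 1]{bz}).

We will use two standard facts.

\begin{enumerate}
\item[(F1)] A sequence of elementary moves remains one when all its vertices are slightly perturbed.
Indeed, the requirements are that $\Delta$ miss the edges which do not meet $ab$, and that the other edges at $a$
and $b$ not point into $\Delta$. These are open conditions.
\item[(F2)] If a move with triangle $\Delta$ takes $L$ to $L'$, then $L\cup\Delta$ collapses to $L$
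and to $L'$. By the theory of regular neighborhoods \cite[Chapter 3]{rs}, the inclusions of
$\R^3-(L\cup\Delta)$ into $\R^3-L$ and into $\R^3-L'$ are therefore homotopy equivalences.
Also, there is a PL homeomorphism of $\R^3$, fixed on $L$, which carries $\Delta$ into any given
neighborhood of the component being moved.
\end{enumerate}

\begin{dfn}
\
\begin{enumerate}
\item A link is \emph{separated} if some plane disjoint from it has components on both sides.
\item A link is \emph{split} if it is isotopic to a separated link.
\item For a split link $L$, let $s(L)$ be the least number of elementary moves that take $L$ to a separated link.
\end{enumerate}
\end{dfn}

Note that two components with nonzero linking number always lie on the same side of a separating plane.
The links along the way may have any number of edges, unless we say otherwise.
Our main result is the following.

\begin{thm}\label{t1}
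For every sufficiently large $n$ there is a split link $L$, consisting of $8n$ triangular components, with
$$s(L)\ \geq\ \frac{n^2}{15\log_2 n}-8n .$$
\end{thm}

With a fixed number of components we obtain a trade-off between the number of moves and the number of edges.

\begin{thm}\label{t2}
For every sufficiently large $n$ there is a split link $L$ with three components and $28n$ edges
which has the following property. If $T$ elementary moves take $L$ to a separated link, and all
links along the way have at most $M$ edges, then
$$TM^2+M^3\ \geq\ n^4 .$$
In particular $s(L)\geq \frac12 n^{4/3}$, and if $M\leq Cn$ then $T\geq n^2/C^2-Cn$.
\end{thm}

A \emph{rectangular diagram} is a link diagram made of horizontal and vertical edges, no two collinear,
in which vertical edges pass over horizontal ones. A \emph{cyclic permutation} moves an outermost
edge to the opposite side of the diagram. An \emph{exchange} interchanges two neighboring parallel
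edges whose spans are disjoint or strictly nested. A \emph{destabilization} removes two edges from a component.
Call the diagram \emph{separated} if some horizontal or vertical line misses it and has edges on both sides.
Dynnikov \cite{d} proved that every rectangular diagram of a split link can be made separated by these three
kinds of moves.

\begin{thm}\label{t3}
For every $n$ there is a rectangular diagram of a split link, consisting of $7n$ rectangles, such that any
sequence of cyclic permutations, exchanges and destabilizations which makes it separated
contains at least $\frac1{33}n^2(n-32)$ exchanges.
\end{thm}

\section{Lower bound for three components}\label{three}

Let $L=X\cup Y\cup Z$ be a link with $\lk(X,Y)=\lk(X,Z)=0$, and fix a direction of projection
in which $L$ has a regular diagram. Denote by $\ep(v)$ the sign of a crossing $v$.

\begin{dfn}
Choose a base point on $X$.
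\begin{enumerate}
\item The \emph{index} $i(v)$ of a point $v$ of $X$ is the sum of the signs of the crossings at which $X$ passes
under $Z$, along the arc from the base point to $v$.
\item We put $g(L)=\sum_v \ep(v)\,i(v)$, summing over the crossings $v$ at which $X$ passes under $Y$.
\end{enumerate}
\end{dfn}

Since $\lk(X,Z)=0$, moving the base point adds the same constant to all indices.
Since $\lk(X,Y)=0$, this does not affect $g$.

\begin{lemma}\label{rm}
A Reidemeister move of the third type which involves all three components changes $g$ by at most $1$.
No other Reidemeister move changes $g$.
\end{lemma}

\begin{proof}
List in cyclic order the crossings at which $X$ passes under $Y$ or $Z$, recording the sign and the upper component.
This list determines $g$. A move of the first type does not change the list. A move of the second type can only insert
or delete two adjacent terms with the same upper component and opposite signs, which does not change $g$.
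In a move of the third type only the lowest strand has two undercrossings, so the list can
change only by a transposition of two adjacent terms. This affects $g$ only if one term belongs
to $Y$ and the other to $Z$, and then the change is $\pm1$.
\end{proof}

\begin{lemma}\label{up}
Assume also that $\lk(Y,Z)\neq0$. If $T$ elementary moves take $L$ to a separated link, through links with at most
$M$ edges, then $|g(L)|\leq \frac14TM^2+\frac1{27}M^3$.
\end{lemma}

\begin{proof}
By (F1) we may put the whole sequence in general position without changing the diagram of $L$.
Consider a move with triangle $abc$. Let $c_t$ travel along a segment from a generic point of $ab$ to $c$.
The arcs $ac_tb$ sweep out the triangle, and in the diagram we see a sequence of Reidemeister moves.
One of these involves all three components only when the arc passes a crossing of the two components that
are not moving, and each such crossing is passed at most once. Two edges cross at most once, so there are
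at most $\frac14M^2$ such crossings. By Lemma \ref{rm}, this bounds the change in $g$.

In the final link, a plane separates $X$ from $Y\cup Z$. Translate $X$ away from this plane, in a generic direction,
until its projection is disjoint from that of $Y\cup Z$. Then $g=0$. During the translation each edge of $X$ passes each crossing
of $Y$ with $Z$ at most once, so $g$ has changed by at most $(M/3)^3$.
\end{proof}

We now construct a split link for which $g$ is large. We measure distance in the maximum norm.
Let $U$ be the boundary of $[0,4]\times[-2,2]\times\{0\}$, and let $V$ be the boundary of $[-2,2]\times\{0\}\times[-2,2]$.
These squares form a Hopf link, and the distance between them is $2$.
Let $Y$ run $n$ times around $U$ and let $Z$ run $n$ times around $V$, with the vertices moved
by less than $\frac14$ so that both are embedded. Each has $4n$ edges, and $\lk(Y,Z)=\pm n^2$.

Let $(\sigma_1,\sigma_2)$ parametrize the boundary of $[-1,1]^2$ at constant speed, with period $1$,
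starting at $(1,0)$. For $\frac12\leq r\leq\frac32$ put
$$\Psi(s,t,r)=\Big(\big(2-r\sigma_1(s)\big)\sigma_1(t),\ \ r\sigma_2(s),\ \ \big(2-r\sigma_1(s)\big)\sigma_2(t)\Big).$$
This is an embedding of $(\R/\Z)^2\times[\frac12,\frac32]$. The point $\Psi(s,t,r)$ is at distance $r$ from $V$, and so at
distance at least $\frac12$ from $U$. Hence the image of $\Psi$ misses $Y\cup Z$.

The points with $t=0$ form a flat annulus $F_1$ in the plane $z=0$, bounded by two squares centered at $(2,0,0)$.
Its core has linking number $\pm1$ with $V$ and $0$ with $U$.
The points with $s=0$ form a flat annulus $F_2$ in the plane $y=0$, bounded by two squares centered at the origin.
Its core has linking number $\pm1$ with $U$ and $0$ with $V$.
The intersection $F_1\cap F_2$ is a segment. Now consider the map
$$(s,t)\ \longmapsto\ \Psi\Big(s,\ t,\ \frac12+\frac{s+\sqrt2\,t}{3n}\Big),\qquad 0\leq s,t\leq n .$$
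Two points with the same image differ by an integer vector on which $s+\sqrt2\,t$ vanishes, so they are equal.
The image is therefore an embedded disc $E$, disjoint from $Y\cup Z$.

The curve $\partial E$ consists of four spirals of $n$ turns each, lying alternately in $F_1$ and $F_2$.
Cut each annulus into five trapezoids, along $F_1\cap F_2$ and along the four radial segments at its corners.
In each trapezoid, $\partial E$ consists of disjoint arcs running from one radial side to the other, and each arc is a graph over the
angular coordinate. Replace every arc by its chord, and call the resulting polygon $X$. It has $20n$ edges.
Linear interpolation between these graphs is an isotopy from $\partial E$ to $X$ inside $F_1\cup F_2$.
So $L_n=X\cup Y\cup Z$ is a split link with $28n$ edges, and $\lk(X,Y)=\lk(X,Z)=0$.

\begin{lemma}\label{val}
For any regular projection, $|g(L_n)|=n^4+O(n^3)$, with an absolute implied constant.
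\end{lemma}

\begin{proof}
Each point $v$ of $X$ has coordinates $(s(v),t(v))$ on the boundary of $[0,n]^2$. Take $(0,0)$ as base point.
Let $j(v)$ be defined like $i(v)$, with $Y$ in place of $Z$.

Close up the arc from the base point to $v$ by completing the current turn and returning along $F_1\cap F_2$. This adds at most
six segments. The closed polygon obtained goes around $F_1$ algebraically $s(v)+O(1)$ times, so its linking
number with $Z$ is $\pm n\,s(v)+O(n)$. This linking number is the signed count of its undercrossings with $Z$,
to which each added segment contributes at most $4n$. The same argument applies to $Y$. Thus, with signs independent of $v$,
$$i(v)=\pm n\,s(v)+O(n),\qquad j(v)=\pm n\,t(v)+O(n).$$
There are at most $80n^2$ crossings of $X$ with $Y$, so
$$g(L_n)=\pm n\sum_v\ep(v)s(v)+O(n^3),$$
where $v$ runs over the crossings at which $X$ passes under $Y$.

We evaluate this sum on the four sides of the square. The side $s=0$ contributes $0$. The side $s=n$ contributes
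$n$ times the change in $j$ along it, which is $\pm n^3+O(n^2)$. On each of the other two sides $t$ is constant, so the
partial sums of $\ep(v)$ are $O(n)$, while $s$ moves monotonically between $0$ and $n$.
Summation by parts shows that these sides contribute $O(n^2)$.
\end{proof}

For large $n$, Lemmas \ref{up} and \ref{val} give $TM^2+M^3\geq n^4$. We may always take $M=28n+T$, so
$2(28n+T)^3\geq n^4$, and hence $T\geq\frac12n^{4/3}$ for large $n$. If $M\leq Cn$, then
$T\geq n^4/M^2-M\geq n^2/C^2-Cn$. This proves Theorem \ref{t2}.

\section{Lower bound for many components}\label{many}

The estimate above is weakened by the fact that added edges let a single move change an integer index by a large amount.
We now use an index which records a word. It will turn out that a move can erase, on average, only logarithmically many letters of a typical
word, however many edges have been added.

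\begin{dfn}
\
\begin{enumerate}
\item A \emph{chain} is a link $B_1\cup\dots\cup B_r$ with $\lk(B_i,B_{i+1})\neq0$ for $1\leq i<r$.
\item Let $K$ be a link disjoint from the chain. An \emph{enclosing ball} is a PL $3$-ball which misses $K$ and
contains the chain in its interior.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{ball}
Let $p,q$ be points of the chain, and let $N,N'$ be enclosing balls. Then a path from $p$ to $q$ in $N$ is homotopic
in $\R^3-K$, with endpoints fixed, to any path from $p$ to $q$ in $N'$.
\end{lemma}

\begin{proof}
The universal cover of $\R^3-K$ is an oriented, simply connected $3$-manifold, so any two disjoint closed curves in it have a linking number.
The preimage of $N$ is a disjoint union of copies of $N$, and each copy contains one lift of each $B_i$.
A lift of $B_i$ bounds a singular disc in its own copy. So its linking number with a lift of $B_{i+1}$ is
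$\lk(B_i,B_{i+1})\neq0$ if the two lie in the same copy, and is $0$ otherwise.

Choose a lift $\tilde p$ of $p$. It follows that there is exactly one way to lift all the $B_i$ so that $\tilde p$ lies on one of the lifts and
consecutive lifts have nonzero linking number. These lifts all lie in one copy of $N$. They were specified
without reference to $N$, so they also lie in one copy of $N'$. Therefore the lifts of our two paths starting at $\tilde p$ end at the same point.
\end{proof}

When an enclosing ball exists, we denote this homotopy class of paths by $\kappa$. It is the index that we attach to $K$, $p$ and $q$.
The next definition describes all that $K$, $p$ and $q$ can see of a sequence of moves.

\begin{dfn}
Let $K=K_1\cup K_2$ be a link with two components, and let $p,q\notin K$. A \emph{step} is one of the following:
\begin{enumerate}
\item an elementary move of $K$ whose triangle misses $p$ and $q$;
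\item a motion of $p$ or of $q$ along a segment which misses $K$.
\end{enumerate}
A \emph{history} is a finite sequence of steps satisfying two conditions. At the start, $K_1$ and $K_2$ are triangular, and
the flat discs $D_1,D_2$ which they bound are disjoint from each other and from $p$ and $q$.
At the end, the segment $pq$ misses $K$.
\end{dfn}

Each step induces a bijection between the homotopy classes of paths from $p$ to $q$ in $\R^3-K$ before and after the step.
For a step of the first kind, represent the class by a path missing the triangle, and keep this path. This is a well
defined bijection by (F2). For a step of the second kind, attach the segment to the path.

Given a history, take the class of the final segment $pq$ and carry it back to the start. Represent the resulting class by a path transverse to $D_1$ and $D_2$.
Along this path, write $\alpha^{\pm1}$ for each passage through $D_1$ and $\beta^{\pm1}$ for each passage through $D_2$, with the sign
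of the intersection as exponent. Since the discs are disjoint, we obtain an element of the free group on $\alpha,\beta$
which depends only on the class. We call it the \emph{word} of the history.

We will use Milnor's theorem \cite[Theorem 2]{m} that a subset of $\R^v$ defined by polynomial equations of degree at most $d$ has at most
$d(2d-1)^{v-1}$ connected components.

\begin{lemma}\label{count}
Let $m=k+8$. The histories with at most $k$ steps have at most $m^{15m}$ different words.
\end{lemma}

\begin{proof}
By adding steps which move $p$ by zero, we may assume there are exactly $k$ steps.
The \emph{scheme} of a history specifies, for each step, whether it moves $p$, moves $q$, inserts a vertex into a given edge, or deletes a
given vertex. Since $K$ never has more than $k+6$ vertices, there are at most $(2m)^k\leq m^{2m}$ schemes.

Fix a scheme. A history with this scheme is given by eight initial points and at most one new point for each step.
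Adding dummy points to bring the total to $m$, we regard these histories as a subset $H$ of $\R^{3m}$.
By (F1), $H$ is open.

The word is locally constant on $H$. Indeed, its value is witnessed by finitely many paths and homotopies, each a compact set
at positive distance from the link or triangle which it has to avoid, and the first path is transverse to $D_1$ and $D_2$.
The same paths and homotopies serve for all nearby histories, once their ends are extended by short segments to the new positions of $p$ and $q$.

For every four of the $m$ points, take the determinant which vanishes when they are coplanar, and let $f$ be the product of all these determinants.
It has degree $3\binom m4$. Where $f\neq0$, many of the conditions defining $H$ hold automatically: segments with distinct endpoints are disjoint,
a triangle contains none of the other points, and a segment sharing just one vertex with a triangle meets it only there.
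Each remaining condition says that a certain segment misses a certain triangle, the five vertices being distinct.
Whether this holds is decided by the signs of the determinants. So each connected component of $\{f\neq0\}$ is either contained in $H$ or
disjoint from it, and in the first case the word is constant on it. Since $\{f\neq0\}$ is dense, every word occurring
on $H$ occurs on one of these components.

The set $\{f\neq0\}$ is homeomorphic to the subset of $\R^{3m+1}$ given by the equation $\tau f=1$, which has degree $d=3\binom m4+1\leq\frac12m^4$.
By Milnor's theorem it has at most $(2d)^{3m+1}\leq m^{13m}$ components. Multiplying by the number of schemes gives the result.
\end{proof}

Let $w$ be a word of length $n$ in the letters $\alpha,\beta$, with no inverses. We construct a link $L_w$.

Take disjoint closed triangles $P,P'$ in $\R^2$, interior points $u\in P$ and $u'\in P'$, and a point $o$ outside both.
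For $1\leq j\leq n$ put
$$C_j=\partial P\times\Big\{\frac j{n+1}\Big\},\qquad C'_j=\partial P'\times\Big\{\frac j{n+1}\Big\},$$
oriented so that an upward passage through their flat discs is positive.
Let $A$ be the triangular polygon with vertices $(u,-1)$, $(u',-1)$ and $(\frac12(u+u'),h)$. We take $h$ so large that its two long edges cross the
slab $0\leq z\leq1$ within $P\times\R$ and $P'\times\R$ respectively. Then $A$ has linking number $\pm1$ with every $C_j$ and every $C_j'$.

Next we define a polygonal arc $\gamma$ with $6n$ vertices. Its first $n$ and last $n$ vertices are arbitrary points of the half-space $z<0$.
Between them come four vertices for each letter of $w$, in order. For the letter $\alpha$ these are
$$(u,-1),\quad (u,2),\quad (o,2),\quad (o,-1),$$
and for $\beta$ we replace $u$ by $u'$. Perturb the vertices slightly into general position. Then $\gamma$ is embedded and misses $A$ and all $C_j,C_j'$.
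For every $j$, its passages through the discs of $C_j$ and $C'_j$ spell $w$.
Let $e_1,\dots,e_r$ be its edges, where $r=6n-1$. The first $n$ and the last $n$ of them lie in $z<0$.

Finally we place a chain along $\gamma$. Prolong $e_i$ slightly at both ends, and join the new endpoints to a generic point near the midpoint of $e_i$.
This gives a triangular polygon $B_i$, as close to $e_i$ as we wish. Consecutive polygons meet in exactly one point, where the
prolonged edges cross, and there are no other intersections. The two ways of pushing $B_{i+1}$ off $B_i$ give linking numbers differing by $1$,
so one of them is nonzero. Thus, translating $B_2,B_3,\dots$ in turn by small vectors, we obtain a chain.

Let $L_w$ consist of this chain, $A$, and all $C_j$ and $C'_j$. It has $(6n-1)+1+2n=8n$ triangular components.
A thin regular neighborhood of $\gamma$ is a ball $N_0$ missing $A$ and all $C_j,C'_j$, and we take the $B_i$ close enough to $\gamma$ to lie
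in its interior. So $L_w$ is split.

\begin{lemma}\label{hist}
Suppose a sequence of elementary moves takes $L_w$ to a separated link. Let $1\leq j\leq n$, and let $T_j$ be the number of moves performed on the four components
$$C_j,\quad C'_j,\quad B_j,\quad B_{r+1-j}.$$
Then $w$ is the word of a history with at most $T_j$ steps.
\end{lemma}

\begin{proof}
Let $K=C_j\cup C'_j$, let $p$ be a vertex of $B_j$, and let $q$ be a vertex of $B_{r+1-j}$. Go through the given moves in order.
A move on $K$ is recorded as a step of the first kind. If a move is about to delete the vertex $p$ or $q$, we first slide that point along an edge to a neighboring
vertex, and record this as a step of the second kind. All other moves are ignored. This gives at most $T_j$ steps.

Because of the nonzero linking numbers, the final separating plane has the whole chain on one side and all other components on the other.
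So the final segment $pq$ misses $K$, and we have a history.

We claim that the chain has an enclosing ball with respect to $K$ at every stage, and that the steps carry $\kappa$ to $\kappa$.
At the start $N_0$ is an enclosing ball. Let $N$ be one at some stage, and consider the next move, with triangle $\Delta$.
We may assume it is performed on the chain or on $K$. Apply (F2) to the link formed by the chain and $K$.
We get a homeomorphism $\phi$, fixed on this link, such that $\phi(\Delta)$ lies in the interior of $N$ if the move is on the chain,
and misses $N$ if the move is on $K$. Then $\phi^{-1}(N)$ is an enclosing ball both before and after the move.
If the move is on $K$, this ball misses $\Delta$. If the move is on the chain, this ball contains the segment along which $p$ or $q$ slides, if there is one.
In both cases the class of paths in $\phi^{-1}(N)$ is carried to the class of paths in $\phi^{-1}(N)$. By Lemma \ref{ball}, this proves the claim.

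At the end, the chain lies in a half-space missing $K$, so there is a convex enclosing ball and $\kappa$ is the class of the segment $pq$.
The word of the history is therefore the word of the initial class $\kappa$. This class is represented by a path in $N_0$ which
goes from $p$ to a nearby point of $e_j$, follows $\gamma$ to $e_{r+1-j}$, and goes on to $q$.
It leaves the half-space $z<0$ only along the middle part of $\gamma$, so it spells $w$.
\end{proof}

We can now prove Theorem \ref{t1}. Let $m=\lfloor n/(15\log_2n)\rfloor$, with $n$ so large that $m\geq8$.
Then $m^{15m}<n^{15m}\leq2^n$. The $2^n$ words of length $n$ without inverses are distinct elements of the free group.
So by Lemma \ref{count}, one of them, say $w$, is not the word of any history with at most $m-8$ steps.

By Lemma \ref{hist}, any sequence of moves that separates $L_w$ has $T_j\geq m-7$ for every $j$.
The $n$ quadruples of components in that lemma are disjoint, and each move is performed on a single component. Hence
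$$s(L_w)\ \geq\ n(m-7)\ \geq\ \frac{n^2}{15\log_2n}-8n .$$

\section{Lower bound for rectangular diagrams}\label{rect}

We realize a rectangular diagram in space by placing its horizontal edges at height $0$ and its vertical edges at height $1$, and joining them at the corners.
A cyclic permutation or an exchange is then induced by an isotopy whose projection translates one edge sideways, dragging the ends of its two neighbors.

Let $R$ be very large, and for $1\leq l\leq n$ let $C_l$ be the boundary of the square $[l,l+R]^2$.
Any two of these squares have linking number $\pm1$.
Let $\gamma$ be an embedded planar arc with $6n$ edges, alternately horizontal and vertical and no two collinear, made of three parts.
It begins with a staircase of $n$ edges in the quadrant $x,y<0$. It then spirals outward $n$ times around $[0,n+1]^2$, with four edges in each turn.
It ends with another staircase of $n$ edges in the same quadrant, outside the spiral.
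We take $R$ larger than the extent of $\gamma$. Each turn of $\gamma$ then passes once over the bottom side of each $C_l$, and once under its left side,
always in the same direction.

Replace the $i$th edge of $\gamma$ by a thin rectangle $B_i$ of the same length, centered on that edge. Two consecutive rectangles each contain one corner of the other,
so they have linking number $\pm1$, and the $B_i$ form a chain. In space, the chain lies in a thin ball around a lift of $\gamma$, and this ball misses every $C_l$.
So the $7n$ rectangles form a diagram of a split link. A component with four edges cannot be destabilized, so only cyclic permutations and exchanges
will occur, and all components remain rectangles.

For $1\leq j\leq n$, mark a corner $p_j$ of $B_j$ and a corner $q_j$ of $B_{6n+1-j}$, and follow these corners through the moves.
Let $\kappa$ be the class of paths from $p_j$ to $q_j$ given by Lemma \ref{ball} for $K=C_l$.
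An ambient isotopy carries enclosing balls to enclosing balls, so it carries $\kappa$ to $\kappa$.
Define the index $i_{jl}$ as the signed number of times a path in $\kappa$ passes under $C_l$.
This is its intersection number with the surface hanging straight down from $C_l$, so it depends only on $\kappa$.

Initially $i_{jl}=\pm n$. In a separated diagram, the line has the chain on one side and all the $C_l$ on the other, so $i_{jl}=0$.
During an isotopy, $i_{jl}$ can change only when $p_j$ or $q_j$ crosses the projection of $C_l$, and then by at most $1$.
Call an edge \emph{relevant} to $(j,l)$ if it belongs to $C_l$ or ends at $p_j$ or $q_j$. There are eight relevant edges, and we have the following.

\begin{enumerate}
\item A cyclic permutation changes $i_{jl}$ by at most $2$, and does not change it unless the edge moved is relevant.
\item An exchange changes $i_{jl}$ by at most $1$, and does not change it unless one of the two edges belongs to $C_l$ and the other ends at $p_j$ or $q_j$.
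\end{enumerate}

To remove the effect of cyclic permutations, mark one vertical and one horizontal edge of each $C_l$. Let $I_{jl}$ be the value of $i_{jl}$ in
the cyclically permuted diagram in which the marked edges of $C_l$ are leftmost and lowest.
Cyclic permutations do not change $I_{jl}$. That diagram can be reached by moving each edge at most once, so (1) gives $|I_{jl}-i_{jl}|\leq16$.

Consider an exchange of an edge of $C_l$ with an edge ending at $p_j$ or $q_j$. By (2) and the last inequality, it changes $I_{jl}$ by at most $33$.
Any other exchange leaves $I_{jl}$ unchanged. Indeed, the cyclically permuted diagrams before and after it differ by that exchange and, when
one of its two edges is a marked edge of $C_l$, possibly by a cyclic permutation of the other edge. That other edge is then not relevant, so (1) and (2) apply.

Thus each exchange changes at most one of the $n^2$ numbers $I_{jl}$, and changes it by at most $33$.
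The sum $\sum_{j,l}|I_{jl}|$ is at least $n^2(n-16)$ at the start, and at most $16n^2$ at the end.
This proves Theorem \ref{t3}.

\section{Concluding remarks}\label{con}

We first state what our results leave open. We have no matching upper bounds, and we do not know whether the logarithm in Theorem \ref{t1} can be removed.
All our arguments use the existence of several components. We have not obtained a superlinear lower bound for elementary moves on knots,
and in particular not for untying an unknotted polygon. Nor do we improve the quadratic lower bound for Reidemeister moves.
Lemmas \ref{rm} and \ref{val} show that $L_n$ needs on the order of $n^4$ Reidemeister moves, but its diagram has on the order of $n^2$ crossings.

Mehlhorn and Yap \cite{my} and Vegter \cite{v} deform planar polygons by translating one vertex at a time, and the linear bound of \cite{v} is for these moves.
In space, a generic translation of a vertex through embedded links can be replaced by two elementary moves:
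insert the new position as a vertex, then delete the old one. So our lower bounds hold for vertex translations too, up to a factor of $2$.

The closest earlier lower bounds concern diagrams. Besides Nowik's bound for curves \cite{n}, there is the quadratic bound of Hass and Nowik \cite{hn}
for unknot diagrams, which uses a sum of linking numbers over the crossings. Hass, Snoeyink and Thurston \cite{hst} showed that an embedded disc spanning an
unknotted polygon may need exponentially many triangles. This does not bound the number of elementary moves, since the triangles of different moves may intersect.
In the other direction, Hass and Lagarias \cite{hl} gave exponential upper bounds for unknotting, by elementary moves and by Reidemeister moves.
Lackenby gave polynomial upper bounds on Reidemeister moves for unknots and split links \cite{l1}, using Dynnikov's rectangular diagrams, and later for each fixed link type \cite{l2}.

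Finally, several of our ingredients have earlier sources. The sum $g$ is one of the terms in the formula of Mellor and Melvin \cite{mm} for the triple linking number.
The use of Milnor's theorem to count configurations of points is due to Goodman and Pollack \cite{gp}.
Lower bounds obtained by counting descriptions of move sequences appear in Sleator, Tarjan and Thurston \cite{stt}.
Charging one incompressible word in many disjoint places is the idea behind Hennie's lower bound for one-tape Turing machines \cite{he}.

\end{document}
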